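\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A tight lower bound for online coloring of unit intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online unit interval coloring, intervals of length $1$ arrive with
their endpoints, and intersecting intervals must receive different
colors. The best competitive ratio of a deterministic algorithm was
known to lie between $\frac 32$ and $2$. We show that it equals $2$,
so First Fit is optimal. The proof takes the method of fully adaptive
constructions from bin packing and applies it to the positions of the
intervals. The same method raises the lower bound from $\frac 32$ to
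$\frac{14}9$ when the optimal cost is given in advance. It also gives
a lower bound of $\Omega(2^d/d)$ for $d$-dimensional unit cubes, where
the upper bound is $2^d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An input for online interval coloring is a sequence of closed
intervals on the real line, also called items. Every item must be
given a color before the next one is revealed. Colors cannot be
changed, and two items with a common point may not share a color. The
cost of an algorithm is the number of colors it uses. Interval graphs
are perfect, so the optimal offline cost is the largest number of
pairwise intersecting items. For intervals of arbitrary lengths,
Kierstead and Trotter \cite{KT81} showed that the best competitive
ratio of a deterministic algorithm is $3$. This paper is about items
of equal size.

We write $A(I)$ for the cost of an algorithm $A$ on an input $I$, and
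$OPT(I)$ for the optimal cost. Let $f_A(Q)$ be the supremum of $A(I)$
over inputs with $OPT(I)=Q$. The asymptotic competitive ratio of $A$,
or simply its {\it competitive ratio}, is
$\limsup_{Q\rightarrow\infty} f_A(Q)/Q$. A lower bound on it also
holds for the absolute ratio $\sup_I A(I)/OPT(I)$. For a randomized
algorithm, $A(I)$ is the expected cost, and the input is fixed before
the random choices are made. If $OPT(I)\leq Q$, we can append to $I$
exactly $Q$ copies of one item lying far from all the others. This
makes the optimal cost equal to $Q$ and does not reduce the cost of
the algorithm. We call this step {\it padding}. Because of it, we only
need upper bounds on optimal costs.

Our main subject is {\it unit interval coloring} ({\sc UIC}), where
all items have length $1$. The algorithm First Fit assigns the
smallest available color. It uses at most $2\,OPT-1$ colors
\cite{CS88,EL05}, because an item that meets a given unit interval
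contains one of its two endpoints. If the algorithm sees only the
intersection graph, this bound cannot be improved (see
\cite{survey}). In {\sc UIC} it sees the intervals themselves, and the
best lower bound on the competitive ratio has been $\frac 32$, proved
by Epstein and Levy in 2005 \cite{EL05}. Chybowska-Sok\'o{\l} et al.\
\cite{short} studied lengths in a range $[1,\lambda]$. They gave an
algorithm with competitive ratio $1+\lambda$, lower bounds of
$\frac 53$ for $\lambda>1$ and $\frac 74$ for $\lambda>2$, and lower
bounds that tend to $\frac 52$ as $\lambda$ grows. The gap for
$\lambda=1$ remained open. We close it by proving a lower bound of $2$
for every deterministic algorithm. In fact, no such algorithm has cost
at most $2\,OPT-g(OPT)$ for a function $g$ that tends to infinity. The
bound of $2$ holds for every $\lambda\geq 1$, so it also improves the
bounds $\frac 53$ and $\frac 74$.

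In the second variant, {\it unit interval coloring with known optimal
cost} ({\sc K-UIC}), the value $Q=OPT(I)$ is announced before the
first item. This is the form in which the question appears in the
theory of ordered sets, as online chain partitioning of semi-orders of
width $Q$ with a given representation \cite{survey}. The construction
of \cite{EL05} works in this setting and forces
$\lfloor\frac{3Q}2\rfloor$ colors. Bir\'o and Curbelo \cite{BC23}
improved the additive term and settled the case $Q=3$, and Curbelo and
Malko \cite{CM24} settled the case $Q=4$ for proper interval
representations. To the best of our knowledge, the coefficient
$\frac 32$ has not been improved. We show that
$14\lfloor \frac Q9\rfloor$ colors can be forced, also against
randomized algorithms. This variant is not resolved here, as its upper
bound is still $2Q-1$.

The third variant is {\it unit cube coloring} ({\sc UCC}), where the
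items are closed axis-parallel cubes of side $1$ in $\mathbb{R}^d$,
and $OPT$ is the chromatic number of their intersection graph. Online
coloring of disks and squares in the plane was studied in
\cite{EF02}. A standard grid algorithm for {\sc UCC} has competitive
ratio at most $2^d$. It assigns each cube to the half-open unit grid
cell that contains its lowest corner, and colors it by the parity
vector of the cell and by its rank among the cubes of that cell. We
prove a lower bound of $2^d/(1+2d\ln 2)$, which holds for randomized
algorithms that know the optimal cost. We are not aware of an earlier
exponential lower bound for this problem.

Our tool is the method of fully adaptive constructions of Balogh,
B\'ek\'esi, D\'osa, Epstein and Levin \cite{BBDEL,BBDELcc}. There, an
adversary presents items of nearly equal sizes, and decides whether an
item is large or small only after seeing how it was packed. The
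construction of \cite{BBDEL} also keeps a multiplicative gap between
the two kinds of values. We need only the following weaker form, which
is the plain bisection used by Fujiwara and Kobayashi \cite{FK15}.

\begin{theorem}\label{cnstrct}
An adversary can generate values $a_1,a_2,\ldots\in(0,1)$, labeling
each index as {\em large} or {\em small} in any way it wishes, such
that the following holds. The value $a_i$ depends only on the labels
of $1,\ldots,i-1$. For all $i<i'$, we have $a_{i'}<a_i$ if $i$ is
large, and $a_{i'}>a_i$ if $i$ is small.
\end{theorem}

To see this, let $a_1=\frac 12$. Let $a_{i+1}=a_i-2^{-i-1}$ if $i$ is
large, and $a_{i+1}=a_i+2^{-i-1}$ if $i$ is small. Each step is longer
than any finite number of later steps together, and the claim follows.

We use the values $a_i$ to shift items away from integer positions.
Bisection on positions already appears in \cite{EL05,short}, where it
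splits one clique according to its colors. Perturbed integer grids
were used by Dumitrescu and T\'oth \cite{DT} for online unit
clustering. What is new here is the way the labels are chosen and
used. A single bisection serves a whole row of positions, and the
label of an item determines which of its two neighboring positions it
blocks. For {\sc UIC}, every color gets its own pairing of neighboring
positions, in the spirit of pairing strategies in combinatorial games,
and the input is cut at a moment when the algorithm has the most
colors to spare. The three variants are treated in the order in which
they were introduced.

\section{Online unit interval coloring ({\sc UIC})}\label{sec:uic}

This section contains our main result.

\begin{theorem}\label{main}
For every deterministic online algorithm $A$ for {\sc UIC} there is a
constant $\beta$ such that $f_A(Q)\geq 2Q-\beta$ for infinitely many
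values of $Q$. In particular, the best competitive ratio of a
deterministic algorithm for {\sc UIC} is exactly $2$.
\end{theorem}

We start with an outline. The input has many positions at distance $1$
from each other, and in every round it places one item near each of
them. Half of the colors are associated with the pairs of positions
$\{0,1\},\{2,3\},\ldots$, and the other half with the pairs
$\{1,2\},\{3,4\},\ldots$. Once an item has been colored, its label is
chosen so that its color can never be used again in the same pair.
Hence $r$ rounds require about $2r$ colors. If the algorithm stays
close to $2r$ colors, the optimal cost stays close to $r$. The
algorithm can make the optimal cost larger, but only by opening colors
earlier than necessary, and two extra colors raise our bound on the
optimal cost by only one.

We first describe the form of the inputs in this section and the next
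one. The $i$th item has an integer {\it site} $j$, and it is the
interval
$$[\,j+a_i,\ j+a_i+1\,] \ ,$$
where $a_i$ is given by Theorem \ref{cnstrct}. One sequence of values
is used for all sites. The item is labeled large or small after the
algorithm has colored it. A large item of site $j$ is said to belong
to {\it group} $j$, and a small item of site $j$ belongs to group
$j-1$. Thus every item of group $g$ has site $g$ or $g+1$.

\begin{lemma}\label{meet}
An item of group $g$ intersects a later item if and only if the later
item has site $g$ or $g+1$. In particular, the items of one group are
pairwise intersecting, and so are the items of one site.
\end{lemma}
\begin{proof}
Let items $i<i'$ have sites $j$ and $j'$. They intersect if and only
if $|j'-j+a_{i'}-a_i|\leq 1$. If $i$ is large, then $g=j$ and
$-1<a_{i'}-a_i<0$, so the condition is $j'\in\{j,j+1\}$. If $i$ is
small, then $g=j-1$ and $0<a_{i'}-a_i<1$, so the condition is
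$j'\in\{j-1,j\}$.
\end{proof}

Consider such an input with $N$ items. For an integer $g$, a site
$j\in\{g,g+1\}$ and $0\leq t\leq N$, let $K(g,j,t)$ consist of the
items of group $g$ among the first $t$ items, together with the items
of site $j$ among the last $N-t$ items.

\begin{lemma}\label{clique}
The optimal cost is at most the largest size of a set $K(g,j,t)$.
\end{lemma}
\begin{proof}
Let $K$ be a set of pairwise intersecting items. By Lemma \ref{meet},
there is an integer $g$ such that all items of $K$ have site $g$ or
$g+1$. If they all belong to group $g$, then $K\subseteq K(g,g,N)$.
Otherwise, let item $t+1$ be the first item of $K$ outside group $g$,
and let $j$ be its site. If $j=g$, this item belongs to group $g-1$,
so every later item that intersects it has site $g-1$ or $g$. If
$j=g+1$, it belongs to group $g+1$, so every later item that
intersects it has site $g+1$ or $g+2$. In both cases all later items
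of $K$ have site $j$, and $K\subseteq K(g,j,t)$.
\end{proof}

We now define the input. Fix a deterministic algorithm $A$ and a
positive integer $M$. There are $M$ rounds, and each round presents
one item at each of the sites $1,2,\ldots,M$. We number the colors
$1,2,\ldots$ in the order in which $A$ first uses them. The labels are
determined by the following rule.
\begin{quote}
An item of site $j$ that received color $c$ is large if
$c\equiv j \pmod 2$, and it is small otherwise.
\end{quote}
In both cases the item belongs to a group $g$ with
$g\equiv c \pmod 2$. For $1\leq r\leq M$, let $I_r$ be the input
formed by the first $r$ rounds, and let
$H_r=\lceil A(I_r)/2\rceil$.

\begin{lemma}\label{groups}
For $1\leq r\leq M$, every group has at most $H_r$ items of $I_r$, and
$H_r\geq r$.
\end{lemma}
\begin{proof}
By Lemma \ref{meet}, the items of one group have distinct colors. By
the labeling rule, these colors have the same parity. At most $H_r$ of
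the colors $1,\ldots,A(I_r)$ have a given parity, which proves the
first claim. The $Mr$ items of $I_r$ belong to the groups
$0,1,\ldots,M$. Therefore
$H_r\geq\frac{Mr}{M+1}=r-\frac r{M+1}>r-1$, and $H_r$ is an integer.
\end{proof}

\begin{lemma}\label{optuic}
For $1\leq T\leq M$ we have
$OPT(I_T)\leq T+1+\max_{1\leq r\leq T}(H_r-r)$.
\end{lemma}
\begin{proof}
Consider a set $K(g,j,t)$ for the input $I_T$. Let $r$ be the round of
item $t+1$, or $r=T$ if $t=MT$. The first $t$ items belong to $I_r$,
so by Lemma \ref{groups} at most $H_r$ of them are in group $g$. The
other items belong to the rounds $r,\ldots,T$, so at most $T-r+1$ of
them have site $j$. Hence $|K(g,j,t)|\leq H_r+T-r+1$, and Lemma
\ref{clique} gives the claim.
\end{proof}

It remains to decide where the input ends. Let
$$D_M=\max_{1\leq r\leq M}(H_r-r)\geq 0 \ ,$$
and let $T$ be a round in which the maximum is attained. Since $A$ is
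deterministic, the adversary can find $T$ in advance by simulating it.
We consider two inputs.

The first one is $I_T$. By Lemma \ref{optuic},
$OPT(I_T)\leq T+1+D_M=H_T+1$, while $A(I_T)\geq 2H_T-1$. After padding
we get
\begin{equation}\label{early}
f_A(Q)\geq 2Q-3 \qquad\mbox{for } Q=H_T+1>D_M \ .
\end{equation}
The second one is $I_M$. Here $OPT(I_M)\leq M+1+D_M$, while
$A(I_M)\geq 2H_M-1\geq 2M-1$ by Lemma \ref{groups}. After padding we
get
\begin{equation}\label{late}
f_A(Q)\geq 2Q-2D_M-3 \qquad\mbox{for } Q=M+1+D_M>M \ .
\end{equation}

If the sequence $D_1,D_2,\ldots$ is unbounded, then (\ref{early})
holds for arbitrarily large values of $Q$, and we take $\beta=3$. If
it is bounded by a constant $D$, then (\ref{late}) gives the claim
with $\beta=2D+3$. So the competitive ratio of $A$ is at least $2$.
First Fit attains this ratio, and Theorem \ref{main} is proved.

\section{Unit interval coloring with known optimal cost ({\sc K-UIC})}\label{sec:known}

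In the previous section, the final optimal cost depended on the
behavior of the algorithm. When this cost is announced in advance, we
need a different construction.

\begin{theorem}\label{known}
Every deterministic or randomized online algorithm $A$ for {\sc K-UIC}
satisfies $f_A(Q)\geq 14\lfloor\frac Q9\rfloor$ for all $Q$. In
particular, its competitive ratio is at least
$\frac{14}9\approx 1.5556$.
\end{theorem}

Let $u=\lfloor\frac Q9\rfloor$, and assume that $u\geq 1$. We begin
with a deterministic algorithm. We force it to use $14u$ colors on an
input with optimal cost at most $9u$, which is then padded.

The construction uses the sites $1,\ldots,5$. As in \cite{EL05}, the
aim is to obtain two disjoint sets of colors, here at sites $2$ and
$4$, and then to present a clique between them. The difficulty is that
the algorithm can repeat at site $4$ the colors of site $2$, and vice
versa. Each repetition wastes an item, and a site may hold only $9u$
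items. We use sites $1$ and $5$ to block some colors at sites $2$ and
$4$, so that these colors cannot be repeated there. If the algorithm
uses enough blocked colors, the two sets reach size $5u$ each. If it
avoids them, it has already used $14u$ colors.

We call an item {\it inner} if it is a large item of site $1$ or $2$,
or a small item of site $4$ or $5$. The other items of these four
sites are {\it outer}. Items of site $3$ are always labeled large, and
they are neither inner nor outer. For $j\in\{1,2,4,5\}$, let $Y_j$ be
the current set of colors of the inner items of site $j$. Its size is
the number of these items. The labels are determined as follows.
\begin{quote}
An item of site $2$ or $5$ is outer if and only if its color is in
$Y_4$.\\
An item of site $4$ is outer if and only if its color is in $Y_2$.\\
An item of site $1$ is outer if and only if its color is in
$Y_2\cup Y_5$.
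\end{quote}
To {\it extend} $Y_j$ means to present items of site $j$ until one of
them is inner. This process ends, since the items of one site receive
distinct colors, and it adds exactly one color to $Y_j$. The input has
three parts.

In the first part, we extend $Y_2$ until it has $3u$ colors. We then
do the same for $Y_4$, for $Y_5$ and for $Y_1$, in this order. Sites
$1$ and $5$ receive no items after this part.

The second part has three steps.
\begin{enumerate}
\item[(a)] Extend $Y_2$ as long as $|Y_2|<5u$ and
$|Y_2\setminus Y_5|<4u$.
\item[(b)] If $|Y_2|=5u$, extend $Y_4$ until $|Y_4|=5u$. Otherwise,
extend $Y_4$ as long as $|Y_4|<5u$ and $|Y_4\setminus Y_1|<4u$.
\item[(c)] If $|Y_4|=5u$, extend $Y_2$ as long as $|Y_2|<5u$.
\end{enumerate}

The third part is presented only if $|Y_2|=|Y_4|=5u$. It consists of
$4u$ items of site $3$.

\begin{lemma}\label{counts}
Each of the sites $2$ and $4$ has at most $5u$ inner items and at most
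$4u$ outer items. Site $1$ has at most $9u$ items, and site $5$ has at
most $6u$ items.
\end{lemma}
\begin{proof}
The bound on the inner items is part of the construction. Site $1$ has
$3u$ inner items, and its outer items have distinct colors from a set
of at most $6u$ colors. Site $5$ has $3u$ inner items, and its outer
items have distinct colors from a set of $3u$ colors.

The outer items of site $4$ and the inner items of site $5$ belong to
group $4$. By Lemma \ref{meet}, the outer items of site $4$ therefore
have distinct colors outside $Y_5$. All of them arrive before step
(c), so their colors lie in $Y_2\setminus Y_5$, taken at the end of
step (a). This set has at most $4u$ colors.

In the same way, the outer items of site $2$ and the inner items of
site $1$ belong to group $1$, so the outer items of site $2$ have
distinct colors in $Y_4\setminus Y_1$. If step (c) presents no items,
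we may take this set at the end of the first part, when it has at most
$3u$ colors. If step (c) presents an item, then $|Y_2|<5u$ held during
step (b), so $|Y_4\setminus Y_1|\leq 4u$ holds at the end of that
step.
\end{proof}

\begin{lemma}\label{optknown}
The optimal cost is at most $9u$.
\end{lemma}
\begin{proof}
By Lemma \ref{clique}, it suffices to bound the size of a set
$K=K(g,j,t)$. By Lemma \ref{counts}, no site has more than $9u$ items.
So we may assume that $K$ has items of both sites $g$ and $g+1$, and
thus $1\leq g\leq 4$. The items of $K$ whose site is not $j$ belong to
group $g$, and they are among the first $t$ items. Note also that each
of the groups $1$ and $4$ has at most $3u+4u=7u$ items.

Let $g\in\{2,3\}$. An outer item of site $2$ or $4$ is not in group
$g$. If $K$ contained such an item, it would arrive after the first
$t$ items, and $j$ would be its site. The items of site $3$ in $K$
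would then be among the first $t$ items. This is impossible, because
site $3$ receives its items last. Hence $K$ consists of at most $5u$
inner items and at most $4u$ items of site $3$.

Let $g=1$ and $j=2$. Then an inner item of site $1$ is among the first
$t$ items. The $3u$ inner items of site $2$ from the first part
precede it, and they are not in group $1$, so they are not in $K$.
Thus $K$ has at most $3u$ items of site $1$ and at most $9u-3u$ items
of site $2$. The case $g=4$, $j=4$ is the same, with sites $5$ and $4$
in place of sites $1$ and $2$.

Let $g=1$ and $j=1$. Then an outer item of site $2$ is among the first
$t$ items. Site $2$ has no outer items in the first part, because
$Y_4$ is empty when its items arrive. So all items of site $1$ are
among the first $t$ items, $K$ is contained in group $1$, and
$|K|\leq 7u$.

Finally, let $g=4$ and $j=5$. The items of site $4$ in $K$ are outer.
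If one of them belongs to the second part, then all items of site $5$
are among the first $t$ items, $K$ is contained in group $4$, and
$|K|\leq 7u$. Otherwise, they have distinct colors from the $3u$
colors that $Y_2$ has in the first part. Adding the items of site $5$
gives $|K|\leq 3u+6u$.
\end{proof}

\begin{lemma}\label{algknown}
The algorithm uses at least $14u$ colors.
\end{lemma}
\begin{proof}
The labeling rules give $Y_2\cap Y_4=\emptyset$ and
$Y_1\cap Y_5=\emptyset$. We also have $Y_1\cap Y_2=\emptyset$. For
colors that enter $Y_2$ in the first part, this follows from the rule
for site $1$. For the other colors it follows from Lemma \ref{meet},
as an inner item of site $1$ intersects every later item of site $2$.
The same argument gives $Y_4\cap Y_5=\emptyset$.

Suppose that the third part is presented. The inner items of sites $2$
and $4$ belong to groups $2$ and $3$, so they intersect all items of
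site $3$. The algorithm therefore uses at least $5u+5u+4u$ colors.

Otherwise, $|Y_4|<5u$ holds after step (b). This means that step (a)
ended with $|Y_2\setminus Y_5|=4u$, and that step (b) ended with
$|Y_4\setminus Y_1|=4u$. The sets $Y_2\setminus Y_5$, $Y_5$,
$Y_4\setminus Y_1$ and $Y_1$ are pairwise disjoint, and their total
size is $4u+3u+4u+3u=14u$.
\end{proof}

This proves Theorem \ref{known} for deterministic algorithms. For
randomized ones, let $\mathcal F$ be the family of all inputs that the
construction can produce for the given $u$. It is finite, since such
an input has at most $37u$ items and is determined by their sites and
labels. Draw $k$ members of $\mathcal F$ independently and uniformly,
shift the $i$th one by $10i$, present them one after another, and pad
the input to optimal cost $Q$. Fix the random bits of the algorithm
and the first $i-1$ members. The algorithm now acts on the $i$th
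member as a deterministic online algorithm. With probability at least
$1/|\mathcal F|$, this member is exactly the input that our adversary
builds against that algorithm. Hence the expected cost is at least
$14u\,(1-(1-1/|\mathcal F|)^k)$, and some fixed input achieves this
value. Letting $k$ grow completes the proof.

\section{Online unit cube coloring ({\sc UCC})}\label{sec:cubes}

In $d$ dimensions we apply Theorem \ref{cnstrct} once in every
coordinate.

\begin{theorem}\label{cubes}
For every $d\geq 1$, the competitive ratio of any deterministic or
randomized online algorithm for {\sc UCC} is at least
$\frac{2^d}{1+2d\ln 2}$, even if the optimal cost is known in advance.
\end{theorem}

The sites now form a grid, and the labels are random. An item blocks
its color at the $2^d$ sites of a box, and the algorithm learns the
orientation of the box only after it has chosen the color. An offline
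solution can use a color at almost every site. For the algorithm, we
show that an item is unlikely to have many earlier neighbors of its
own color, and that this forces color classes to be sparse.

Let $n$ and $m$ be positive integers, let $Z=\{1,\ldots,n\}^d$ be the
set of sites, and let $V=n^d$. Choose
$\sigma(1),\ldots,\sigma(m)\in\{-1,1\}^d$ independently and uniformly.
For each coordinate $i$, generate values $a_i(1),\ldots,a_i(m)$ by
Theorem \ref{cnstrct}, where index $r$ is large if $\sigma_i(r)=1$ and
small otherwise. The vector $a(r)=(a_1(r),\ldots,a_d(r))$ depends only
on $\sigma(1),\ldots,\sigma(r-1)$. The input has $m$ rounds. For every
$v\in Z$, round $r$ contains the cube $v+a(r)+[0,1]^d$, which we
denote by $(v,r)$. Let
$$B(v,\sigma)=v+\{0,\sigma_1\}\times\cdots\times\{0,\sigma_d\} \ .$$
Apply the proof of Lemma \ref{meet} in each coordinate. For $r<r'$, it
shows that $(v,r)$ intersects $(v',r')$ if and only if
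$v'\in B(v,\sigma(r))$. Two cubes $(v,r)$ and $(v',r)$ of the same
round intersect if and only if $v'-v\in\{-1,0,1\}^d$.

\begin{lemma}\label{optcubes}
The optimal cost is at most $m+4^dn$.
\end{lemma}
\begin{proof}
Let $\varphi_\sigma(v)=\sum_{i=1}^d 2^{i-1}\sigma_iv_i$, and let
$h(r)$ be the number of rounds $s\leq r$ with $\sigma(s)=\sigma(r)$.
Give the cube $(v,r)$ the color
$\left(\sigma(r),\,h(r)+\varphi_{\sigma(r)}(v)\right)$.

Consider two distinct intersecting cubes $(v,r)$ and $(v',r')$ with
$r\leq r'$ and $\sigma(r)=\sigma(r')=\sigma$. If $r=r'$, then
$\varphi_\sigma(v')-\varphi_\sigma(v)$ is a nonempty signed sum of
distinct powers of $2$, so it is not zero. If $r<r'$, then
$h(r')>h(r)$, and $v'\in B(v,\sigma)$ implies
$\varphi_\sigma(v')\geq\varphi_\sigma(v)$. In both cases the colors
differ. A vector $\sigma$ that occurs in $m_\sigma$ rounds accounts
for at most $m_\sigma+2^dn$ colors. Summing over $\sigma$ gives the
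bound.
\end{proof}

We pad the input to optimal cost $m+4^dn$, and ignore the padding in
what follows. It suffices to bound the expected cost of an arbitrary
deterministic algorithm on this random input \cite{Yao77}. Number its
colors in the order of first use. Let $C_r$ be the number of colors
used in the first $r$ rounds, with $C_0=0$, and let $\rho=\E[C_m]/m$.
Let $X_{c,r}$ be the set of sites whose cube of round $r$ has color
$c$. Both $C_r$ and $X_{c,r}$ are determined by
$\sigma(1),\ldots,\sigma(r-1)$.

For sites $v$ and $w$, let $p(w,v)$ be the probability that
$v\in B(w,\sigma)$ for a uniform $\sigma$. It equals $2^{-\ell}$ if
$v-w\in\{-1,0,1\}^d$ has exactly $\ell$ nonzero entries, and it equals
$0$ if $v-w\notin\{-1,0,1\}^d$. In particular, $p$ is symmetric.
Define
$$W_{c,r}(v)=\sum_{s<r}\ \sum_{w\in X_{c,s}}p(w,v) \ .$$
The {\it weight} of the cube $(v,r)$ is $W(v,r)=W_{c,r}(v)$, where $c$
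is its color. Let $W$ be the total weight of all $mV$ cubes.

\begin{lemma}\label{upperW}
We have $\E[W]\leq mV\ln\rho$.
\end{lemma}
\begin{proof}
Let $F_{c,r}(v)=0$ if $v\in B(w,\sigma(s))$ for some $s<r$ and
$w\in X_{c,s}$, and let $F_{c,r}(v)=\exp(W_{c,r}(v))$ otherwise. If
$c$ has not been used before round $r$, then $F_{c,r}(v)=1$. If
$(v,r)$ has color $c$, then $F_{c,r}(v)=\exp(W(v,r))$, because the
coloring is valid.

Condition on $\sigma(1),\ldots,\sigma(r-1)$. Two distinct sites of
$X_{c,r}$ differ by at least $2$ in some coordinate, so the boxes
$B(w,\sigma(r))$ for $w\in X_{c,r}$ are pairwise disjoint. Hence $v$
lies in one of them with probability exactly
$q=\sum_{w\in X_{c,r}}p(w,v)$. The conditional expectation of
$F_{c,r+1}(v)$ is therefore $(1-q)e^qF_{c,r}(v)$. This is at most
$F_{c,r}(v)$, and it is $0$ if $v\in X_{c,r}$, since then $q=1$. For
$\Psi_r=\sum_{c\leq C_{r-1}}\sum_{v\in Z}F_{c,r}(v)$ we get
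$$\E[\Psi_{r+1}]\leq\E[\Psi_r]+V\cdot\E[C_r-C_{r-1}]
-\sum_{v\in Z}\E\left[\exp(W(v,r))\right] \ .$$
Sum over $r=1,\ldots,m$, and use $\Psi_1=0$ and $\Psi_{m+1}\geq 0$.
This gives $\sum_{v,r}\E[\exp(W(v,r))]\leq V\cdot\E[C_m]=mV\rho$. By
convexity of the exponential function,
$\exp(\E[W]/(mV))\leq\rho$.
\end{proof}

\begin{lemma}\label{lowerW}
For every outcome,
$mV+2W\geq\frac{2^dm^2V^2}{(n+1)^d\,C_m}$.
\end{lemma}
\begin{proof}
Let $X_c=\bigcup_rX_{c,r}$. This union is disjoint, since cubes of the
same site intersect. Also, $p(w,v)=0$ for distinct $v,w\in X_{c,r}$.
Hence $mV+2W=\sum_c\sum_{v,w\in X_c}p(w,v)$.

Consider the $(n+1)^d$ boxes $P=y+\{0,1\}^d$ with
$y\in\{0,\ldots,n\}^d$. Two sites $v$ and $w$, equal or not, lie
together in exactly $2^dp(w,v)$ of these boxes. It follows that
$$mV+2W=2^{-d}\sum_{c\leq C_m}\sum_P|X_c\cap P|^2
\qquad\mbox{and}\qquad
\sum_{c\leq C_m}\sum_P|X_c\cap P|=2^dmV \ .$$
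Each double sum has $(n+1)^dC_m$ terms, and the Cauchy--Schwarz
inequality gives the claim.
\end{proof}

Take expectations in Lemma \ref{lowerW}, and use
$\E[1/C_m]\geq 1/\E[C_m]$ together with Lemma \ref{upperW}. We obtain
$$\rho\,(1+2\ln\rho)\geq 2^d\left(\frac n{n+1}\right)^d \ .$$
Either $\rho>2^d$ or $\ln\rho\leq d\ln 2$, and in both cases
$\rho\geq\frac{2^d}{1+2d\ln 2}\left(\frac n{n+1}\right)^d$. The
expected cost is at least $\rho m$, and the optimal cost is $m+4^dn$.
Letting first $m$ and then $n$ grow to infinity proves Theorem
\ref{cubes}.

\section{Summary}

Fully adaptive constructions allow an adversary to decide which future
items an interval will meet after its color has been chosen. This
determines the deterministic competitive ratio of online unit interval
coloring, which is $2$. It also determines the ratio for unit cubes up
to a factor of $O(d)$. For unit intervals, two questions remain. If
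the optimal cost is known in advance, or if the algorithm is
randomized, our results place the best competitive ratio between
$\frac{14}9$ and $2$. We do not know whether either kind of help makes
a ratio below $2$ possible.

\end{document}
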